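# A short proof of the Noether inequality for canonically polarized threefolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Meng Chen's inequality $K_X^3\ge\frac23(2p_g(X)-5)$ for smooth projective threefolds with ample canonical class. Both difficult cases follow from the same adjunction computation, carried out on one component of a canonical divisor. No classification of surfaces or of their singular curves is used. With one more short lemma, the proof covers all Gorenstein minimal threefolds of general type.

## 1. Introduction

We work over an algebraically closed field of characteristic $0$ and write $p_g(X)=h^0(X,K_X)$.

**Theorem 1** (M. Chen [Ch2, Theorem 1.1]). *Let $X$ be a smooth projective threefold with $K_X$ ample. Then*
$$K_X^3\ \ge\ \tfrac23\,\bigl(2p_g(X)-5\bigr).$$

### Previous work

Kobayashi [Ko] found infinitely many examples with equality. Theorem 1 was extended to smooth minimal threefolds of general type by Catanese, Chen and Zhang [CCZ], and to Gorenstein minimal ones by J. A. Chen and M. Chen [CC]. With the canonical volume in place of $K_X^3$, it is now known for all threefolds of general type, by Chen, Chen and Jiang [CCJ] and Chen, Hu and Jiang [CHJ].

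These proofs are organized by the dimension $d$ of the canonical image. The case $d=3$ is easy [Ko].

For $d=2$, the known proofs either compare discrepancies and multiplicities along a resolution of the base locus [Ch1, CC], or use Kawamata's extension theorem and an inequality for genus $2$ fibrations [CCJ].

The hardest case is $d=1$. The known proofs first reduce it to pencils of surfaces with $(K^2,p_g)=(1,2)$, and then proceed in one of three ways.

- In [Ch2], the possible singularities of a canonical curve on such a surface are listed, and embedded resolutions of the fixed part of $|K_X|$ are constructed case by case. The second plurigenus is then estimated by Kawamata–Viehweg vanishing.
- In [CCZ], the second plurigenus is estimated through a case analysis of the curves and Du Val singularities on these surfaces.
- In [CCJ], a detailed study of the fibration is combined with weak positivity of direct images.

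### What is new

The inequality is known, and our contribution is the proof.

1. For $d=1$, we replace both the reduction to $(1,2)$-surfaces and their analysis by one observation: a suitable component of the fixed part of $|K_X|$ has nonnegative sectional genus. We need to know nothing about its singularities.
2. For $d=2$, we compute on the minimal resolution of a general moving canonical surface. This removes the need for discrepancy estimates or an extension theorem.

In both cases, after a trivial reduction, we find integers $a\ge p_g(X)-d$ and $x$ with
$$K_X^3\ge a+x\qquad\text{and}\qquad 3x-a\ge-2 .$$
The theorem follows at once.

Besides basic tools (resolution, Bertini, adjunction, duality and Riemann–Roch on surfaces), the proof of Theorem 1 uses only Clifford's theorem and Ramanujam's vanishing theorem for surfaces. It uses no result from the papers above.

Some ideas are borrowed. The division into cases and the bound for $d=3$ go back to [Ko]. The use of the genus formula for a section when $d=2$ comes from [Ch1, Theorem 4.3] and reappears in [CC, CCJ]. Comparisons similar to (5) below, obtained from a special birational model of the threefold, occur in [CHJ, Proposition 3.1] and [CHPZ, §3].

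We do not treat non-Gorenstein threefolds or the classification statements of [Ch2]. For $d=1$ our bound is $K_X^3\ge\frac43p_g(X)-2$. This is more than Theorem 1 needs, although the longer arguments of [Ch2, CCZ] give larger slopes in that case.

**Conventions.** Divisors have integer coefficients unless stated otherwise. We write $\sim$ for linear equivalence. We write $\equiv$ for numerical equivalence of cycles, meaning equal intersection numbers with all products of Cartier divisors. By the projection formula, $\equiv$ is preserved by push-forward.

## 2. Two standard facts about surfaces

We include the proofs for completeness. The *minimal resolution* $\nu\colon T\to S$ of an integral projective surface $S$ means the minimal resolution of its normalization. Every resolution of $S$ factors through it, and $K_T\cdot A\ge0$ for every curve $A$ contracted by $\nu$.

**Lemma 2.** *Let $S$ be an integral projective Gorenstein surface with minimal resolution $\nu\colon T\to S$. Then $K_T\sim\nu^*K_S-\Delta$ for an effective divisor $\Delta$.*

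*Proof.* Factor $\nu$ as $T\xrightarrow{\mu}\bar S\xrightarrow{n}S$, where $n$ is the normalization, and take $K_{\bar S}=\mu_*K_T$. Duality for the finite morphism $n$ gives $n^*K_S\sim K_{\bar S}+D$, where $D\ge0$ is the conductor.

Put $\Delta=\mu^*(K_{\bar S}+D)-K_T$. Write $\Delta=\Delta_+-\Delta_-$, with $\Delta_\pm$ effective and without common components. Since $\mu_*\Delta=D\geq 0$, the divisor $\Delta_-$ is $\mu$-exceptional. Therefore
$$\Delta_-^2\ \ge\ -\Delta\cdot\Delta_-\ =\ K_T\cdot\Delta_-\ \ge\ 0 .$$
The intersection form on exceptional curves is negative definite, so $\Delta_-=0$. ∎

We apply Lemma 2 to prime divisors $S\subset X$. These are Gorenstein, with $K_S=(K_X+S)|_S$.

**Lemma 3** (the sectional genus is nonnegative). *If $L$ is a nef divisor with $L^2>0$ on a smooth projective surface $T$, then $L\cdot(K_T+L)\ge-2$.*

*Proof.* If $h^0(K_T)>0$, then $L\cdot K_T\ge0$ and we are done. Otherwise $\chi(\mathcal O_T)\le1$. Ramanujam's theorem [Ra], the surface case of [La, Theorem 4.3.1], states that $H^1(T,K_T+L)=0$ for $L$ nef and big. So Riemann–Roch gives
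$$0\le\chi(K_T+L)=\chi(\mathcal O_T)+\tfrac12L\cdot(K_T+L)\le1+\tfrac12L\cdot(K_T+L).\qquad∎$$

## 3. Proof of Theorem 1

Write $K=K_X$ and $p=p_g(X)$. We must show that $K^3\ge(4p-10)/3$. Since $K^3\ge1$, we may assume $p\ge4$.

Choose a birational morphism $\pi\colon X'\to X$, with $X'$ smooth and projective, that resolves the base locus of $|K|$. Thus
$$P:=\pi^*K\sim M+Z,\qquad K_{X'}\sim P+E,$$
where $|M|$ is base point free, $h^0(M)=p$, and $Z,E\ge0$. As $P$ and $M$ are nef and $Z$ is effective,
$$K^3=P^3\ \ge\ P^2\cdot M\ \ge\ P\cdot M^2\ \ge\ M^3. \tag{1}$$
Let $W\subset\mathbb P^{p-1}$ be the image of the morphism given by $|M|$, and let $d=\dim W$.

### 3.1. The easy cases

Suppose $d=3$. Two general members of $|M|$ meet in a smooth irreducible curve $A$, and $h^0(M|_A)\ge p-2$. The divisor $M|_A$ is special, because
$$K_A-M|_A\sim(2M+Z+E)|_A$$
and $A\not\subset\operatorname{Supp}(Z+E)$. By (1) and Clifford's theorem,
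$$K^3\ge M^3=\deg M|_A\ge2(p-3)\ge(4p-10)/3 .$$

From now on let $d\le2$, and let $f\colon X'\to B$ be the Stein factorization of $X'\to W$. The intersection of $d$ general members of $|M|$ consists of $a$ general fibres of $f$. Since $W$ is nondegenerate,
$$a\ \ge\ \deg W\ \ge\ p-d\ \ge\ 2 .$$
It therefore suffices to prove
$$K^3\ge\frac{4a-2}{3}. \tag{2}$$

Let $G$ be a general fibre of $f$. It is smooth and irreducible of dimension $3-d$. A nef and big divisor remains nef and big on a general fibre, so $e:=P^{3-d}\cdot G$ is a positive integer. By (1), $K^3\ge P^{3-d}\cdot M^d=ae$. This proves (2) if $e\ge2$.

So assume $e=1$. We will find an integer $x$ such that
$$K^3\ge a+x\qquad\text{and}\qquad3x-a\ge-2. \tag{3}$$
Then $K^3\ge a+(a-2)/3$, which is (2).

### 3.2. The case $d=1$

Put $F=\pi_*G$ and $R=\pi_*Z$. Then
$$K\equiv aF+R,\qquad K^2\cdot F=1 .$$
For every effective divisor $D$ on $X$ we have $K\cdot F\cdot D\ge0$. Indeed, $K$ is nef, and by varying $G$ we may assume that $F$ is not a component of $D$. Hence in
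$$1=K^2\cdot F=a\,(K\cdot F^2)+K\cdot F\cdot R$$
both intersection numbers on the right are nonnegative integers. As $a\ge2$, we get $K\cdot F^2=0$ and $K\cdot F\cdot R=1$. We can therefore write $R=S+V$, with $S$ prime and $V\ge0$, so that
$$K\equiv aF+S+V,\qquad K\cdot F\cdot S=1,\qquad K\cdot F\cdot V=0 .$$
In particular $S$ is not a component of $V$, so $K\cdot S\cdot V\ge0$.

Set $x=K^2\cdot S$. Intersecting $K\equiv aF+S+V$ with $K^2$ and with $K\cdot S$ gives
$$K^3\ge a+x,\qquad K\cdot S^2\le x-a .$$

Let $\nu\colon T\to S$ be the minimal resolution and let $L=\nu^*(K|_S)$. Then $L$ is nef, and $L^2=x>0$ because $K$ is ample. Lemma 3, followed by Lemma 2, gives
$$-2\ \le\ L\cdot(K_T+L)\ \le\ K\cdot(2K+S)\cdot S\ =\ 2x+K\cdot S^2\ \le\ 3x-a. \tag{4}$$
This proves (3).

### 3.3. The case $d=2$

Let $S'\in|M|$ be general. It is smooth and irreducible by Bertini. We may take $G\subset S'$, and then $M|_{S'}\equiv aG$. The curve $G$ has genus at least $2$, since
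$$2g(G)-2=K_{X'}\cdot G=1+E\cdot G>0 .$$

Put $S=\pi(S')$. Let $\nu\colon T\to S$ be the minimal resolution, let $\sigma\colon S'\to T$ be the induced birational morphism, and let $L=\nu^*(K|_S)$. Then $L$ is nef, and $K^3\ge P^2\cdot M=L^2$ by (1).

We have $K+S\sim2K-\pi_*Z$, and $S$ is not a component of $\pi_*Z$. So Lemma 2 gives
$$K_T\sim2L-\Delta\qquad\text{for some }\Delta\ge0. \tag{5}$$

Put $C=\sigma_*G$ and $R=\sigma_*(Z|_{S'})\ge0$. Pushing forward $\sigma^*L=P|_{S'}\equiv aG+Z|_{S'}$, we obtain
$$L\equiv aC+R,\qquad L\cdot C=1 .$$
The irreducible curve $C$ is birational to $G$, and it is nef because $G$ is nef on $S'$. As before, the equation $1=aC^2+C\cdot R$ with $a\ge2$ forces $C^2=0$ and $C\cdot R=1$. We can therefore write $R=\Gamma+V$, with $\Gamma$ prime and $V\ge0$, so that
$$L\equiv aC+\Gamma+V,\qquad C\cdot\Gamma=1,\qquad C\cdot V=0 .$$
In particular $\Gamma$ is not a component of $V$.

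Set $x=L\cdot\Gamma$. Intersecting $L\equiv aC+\Gamma+V$ with $L$ and with $\Gamma$ gives
$$K^3\ge L^2\ge a+x,\qquad\Gamma^2\le x-a .$$

Since $C^2=0$, we have $K_T\cdot C=2p_a(C)-2\ge2$. By (5), $\Delta\cdot C=2-K_T\cdot C\le0$. As $C$ is nef and $C\cdot\Gamma=1$, the curve $\Gamma$ is not a component of $\Delta$. Hence $K_T\cdot\Gamma\le2x$, and
$$-2\ \le\ 2p_a(\Gamma)-2\ =\ K_T\cdot\Gamma+\Gamma^2\ \le\ 3x-a .$$
This proves (3) and completes the proof of Theorem 1. ∎

## 4. The Gorenstein minimal case

This section is not needed for Theorem 1. Ampleness, as opposed to being nef and big, was used only once: to ensure $L^2>0$ in (4). The next lemma removes that use.

**Lemma 4.** *Let $L$ be a nef divisor on a smooth projective surface $T$. Suppose that $L\cdot N=1$ for some effective divisor $N$. Then $L\cdot(K_T+L)\ge-2$.*

*Proof.* By Lemma 3 we may assume $L^2=0$. Some component $C$ of $N$ has $L\cdot C=1$. For $m\gg0$, the divisor $L_m=mL+C$ satisfies $L_m\cdot C=m+C^2\ge0$, so it is nef. Also $L_m^2=2m+C^2>0$. By Lemma 3,
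$$-2\le L_m\cdot(K_T+L_m)=m\,(L\cdot K_T+2)+C\cdot(K_T+C).$$
Letting $m\to\infty$ gives $L\cdot K_T\ge-2$. ∎

We now recover the main theorems of [CCZ] and [CC].

**Theorem 5.** *Let $X$ be a projective threefold with canonical singularities such that $K_X$ is Cartier, nef and big. Then $K_X^3\ge\frac23(2p_g(X)-5)$.*

*Proof.* We make the same standard reduction as [CCZ], which rests on two facts.

- A projective threefold with canonical singularities admits a crepant birational morphism from a projective $\mathbb Q$-factorial terminal threefold [KM, Theorems 6.23 and 6.25].
- On a terminal threefold with Cartier canonical divisor, every $\mathbb Q$-Cartier Weil divisor is Cartier [Ka, Lemma 5.1].

The crepant morphism preserves the hypotheses, as well as $K_X^3$ and $p_g(X)$. So we may assume that $X$ is terminal and locally factorial. Terminal singularities are Cohen–Macaulay, so $X$ is Gorenstein.

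Now every prime divisor $S\subset X$ is Cartier, hence Gorenstein with $K_S=(K_X+S)|_S$. All intersection numbers of divisors on $X$ are integers. The divisor $E$ of Section 3 is effective because $X$ is terminal. These are the only consequences of the smoothness of $X$ used in Section 3.

That section therefore applies unchanged, except for the first inequality in (4). To obtain it, note that $F\ne S$, since $K\cdot F^2=0$ and $K\cdot F\cdot S=1$. Thus $N=\nu^*(F|_S)$ is effective with $L\cdot N=1$, and Lemma 4 applies. ∎
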